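\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{example}[proposition]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\MovE}{\overline{\operatorname{Mov}}^e}
\newcommand{\MovC}{\overline{\operatorname{Mov}}}
\newcommand{\EffC}{\overline{\operatorname{Eff}}}
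\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\len}{len}
\numberwithin{equation}{section}

\title[Birational automorphisms of complete intersections]{Birational automorphisms of all smooth Calabi-Yau complete intersections of multidegree one on products of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the birational automorphism group of every smooth, and more generally every $\QQ$-factorial terminal, complete intersection $X$ of $n+1$ hypersurfaces of multidegree $(1,\ldots,1)$ in $(\PP^n)^m$ with $\dim X\geq 3$. The answer depends only on the symmetries of the multilinear form defining $X$. The main point is that a determinantal contraction of $X$ is divisorial exactly when this form is symmetric in the two corresponding variables. For general $X$ we show that $\Aut(X)$ is trivial for all $n$ and $m$, and we give a presentation of $\Bir(X)$, also for $n=1$. Moreover, we describe the movable cone, its boundary and the effective cone, and we answer a question of Hoff, Stenger and Y\'a\~nez.
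\end{abstract}

\maketitle

\section{Introduction}

For a Calabi-Yau variety $X$, the cone conjecture of Morrison and Kawamata (\cite{Mor93}, \cite{Kaw97}) asks for a rational polyhedral fundamental domain for the action of $\Bir(X)$ on the effective movable cone $\MovE(X)=\MovC(X)\cap\Eff(X)$. The group $\Bir(X)$ itself has been computed in several series of examples, usually for the general member of a family (see \cite{CO15}, \cite{HT18}, \cite{Y21}, \cite{HSY22}).

This article concerns the following family of complex varieties. Fix $n\geq 1$ and $m\geq 2$ with
\[
d:=nm-(n+1)\geq 3,
\]
and let $X\subset(\PP^n)^m$ be a complete intersection of $n+1$ hypersurfaces $\{f_r=0\}$ of multidegree $(1,\ldots,1)$. It has dimension $d$ and trivial canonical bundle. We call $X$ \emph{minimal} if it is normal, $\QQ$-factorial and terminal. In particular, every smooth $X$ is minimal.

Wang \cite{Wang21} proved the cone conjecture for general $X$. Hoff, Stenger and Y\'a\~nez \cite[Theorem 1.1]{HSY22} showed that for general $X$ and $n\geq2$ the group $\Bir(X)$ is free of rank $\binom m2$ up to the finite kernel $\Aut(X)$, and that this kernel is trivial if $X$ is very general and $n,m\geq3$. They also gave a smooth example for which the answer is different.

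We compute $\Bir(X)$ for every minimal $X$ and for all $n$ and $m$. The result is expressed through the form $F=\sum_r x^0_rf_r$, which is multilinear on a product $V_0\times\cdots\times V_m$ of vector spaces of dimension $n+1$. We attach the following data to $F$.
\begin{itemize}
\item The group $G\subset\PGL_{n+1}(\CC)^{m+1}\rtimes\mathcal S_{m+1}$ of automorphisms of $(\PP^n)^{m+1}$ that preserve $F$ up to a scalar. It permutes the indices $0,\ldots,m$.
\item The equivalence relation on $\{0,\ldots,m\}$ in which $i\sim j$ if $i=j$ or if $F$ is symmetric in the variables $i$ and $j$ for some identification $V_j\cong V_i$. The sizes of its classes form a partition $\lambda$ of $m+1$, the \emph{type} of $X$.
\item The graph $\Delta$ with vertices $0,\ldots,m$ in which $i$ and $j$ are joined if $i\not\sim j$.
\item The group $K$, which is $\pi_1(\Delta,0)$ if $n\geq2$. If $n=1$, it is the quotient of $\pi_1(\Delta,0)$ by the normal subgroup generated by the squares of the triangles of $\Delta$.
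\end{itemize}

\begin{theorem}\label{thm_bir}
Let $X\subset(\PP^n)^m$ be a minimal complete intersection of $n+1$ hypersurfaces of multidegree $(1,\ldots,1)$, with $n\geq 1$ and $\dim X\geq 3$.
\begin{itemize}
\item[(1)] The group $G$ is finite, and $\Aut(X)$ is the stabilizer of the index $0$ in $G$.
\item[(2)] If $\lambda=(m+1)$, then $\Bir(X)=\Aut(X)$. Otherwise there is an exact sequence
\[
1\longrightarrow K\longrightarrow\Bir(X)\longrightarrow G\longrightarrow1,
\]
and for $n\geq2$ the group $K$ is free of rank $\sum_{a<b}\lambda_a\lambda_b-m$.
\item[(3)] Every partition of $m+1$ is the type of some smooth $X$.
\item[(4)] If $X$ is general, then $G$ and $\Aut(X)$ are trivial. In this case $\Bir(X)$ is free of rank $\binom m2$ for $n\geq2$, while for $n=1$
\[
\Bir(X)\cong\big\langle\,\psi_{i,j}\ (1\leq i<j\leq m)\ \big|\ \psi_{i,j}^2=1,\ (\psi_{i,j}\psi_{j,k}\psi_{i,k})^2=1\ (i<j<k)\,\big\rangle.
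\]
\end{itemize}
\end{theorem}

The extension in (2) is made explicit in Proposition \ref{prop_bir}. As consequences, $X$ is a Mori dream space if and only if $\lambda$ is $(m+1)$ or $(m,1)$, and the birational class of $X$ determines $F$ up to projective equivalence (Corollaries \ref{cor_torelli} and \ref{cor_mds}). Members of the family that are not minimal are not treated here.

For general $X$, the cone $\MovE(X)$ is the Tits cone $T$ of a Coxeter group $W=\langle t_1,\ldots,t_m\rangle$ with fundamental chamber $C=\Nef(X)=\Cone(H_1,\ldots,H_m)$, where the $H_k$ are the hyperplane classes \cite{HSY22}. We recall the definitions in Subsection \ref{sub_cox}. To treat all $X$, we use the homomorphism
\[
\theta\colon W\to\mathcal S_{m+1},\qquad t_k\mapsto(0\;k).
\]
We call a root of $W$ \emph{divisorial} if $\theta$ sends its reflection to a transposition $(i\;j)$ with $i\sim j$. Let $M$ be the part of $T$ that lies on the same closed side as $C$ of the mirror of every divisorial root.

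\begin{theorem}\label{thm_cone}
Let $X$ be as in Theorem \ref{thm_bir}. Then $\MovE(X)=M$, the chambers $wC\subset M$ are the nef cones of the marked minimal models of $X$, and $\Bir(X)$ has a rational polyhedral fundamental domain on $M$. The cone $\Eff(X)$ is generated by $M$ and the positive divisorial roots whose mirrors contain a facet of a chamber in $M$.
\end{theorem}

Our last main theorem extends \cite[Theorem 1.3]{HSY22}, which treats general $X$ with $n\geq2$. We write $\delta_k$ for the simple root of $t_k$, and $C_I=\Cone(H_l\mid l\notin I)$. For $n\geq3$, let $v^\pm_{a,b}\in\overline T$ be eigenvectors of $t_at_b$ for its two eigenvalues different from $1$.

\begin{theorem}\label{thm_boundary}
Let $X$ be as in Theorem \ref{thm_bir}. The boundary of $\MovC(X)$ is the closure of the union of the following cones, where $wC\subset M$ and $a,b,c$ are distinct:
\begin{itemize}
\item[(i)] $wC_{\{k\}}$, if $w\delta_k$ is divisorial;
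\item[(ii)] $wC_{\{a,b,c\}}$ if $n=1$, and $wC_{\{a,b\}}$ if $n=2$;
\item[(iii)] $w(C_{\{a,b\}}+\RR_{\geq0}v^\pm_{a,b})$, if $n\geq3$ and $\theta(w)\{0,a,b\}$ is a triangle of $\Delta$.
\end{itemize}
\end{theorem}

Several ingredients come from earlier work. The flops were constructed for general $X$ in \cite{HT14}, \cite{HT18} and \cite{Wang21}, and their relation with $W$ was found in \cite{HSY22}. The reduction of divisors by a height follows Cantat and Oguiso \cite{CO15}. Symmetric forms were studied by Hosono and Takagi \cite{HT14} for $(n,m)=(4,2)$ and by Bhargava, Ho and Kumar \cite{BHK16} for K3 surfaces, where the involutions $\psi_{i,j}$ also appear. For arbitrary smooth Calabi-Yau threefolds, Lutz \cite{Lut24} compared special and general movable cones through a reflection group and proved that the cone conjecture is deformation invariant. Thus, for smooth $X$ of dimension $3$, the fundamental domain is essentially given by \cite{Wang21} and \cite{Lut24}. The main new step here is Proposition \ref{prop_dichotomy}: a symmetry of $F$ is the \emph{only} way in which a flop can degenerate to a divisorial contraction.

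In Section \ref{sec_ex} we consider examples. For the symmetric threefold of \cite[Subsection 4.2]{HSY22} we prove the description of the pseudoeffective cone expected there, and we answer the question on the numerical dimension raised there. We also obtain smooth threefolds whose birational automorphism group is virtually the fundamental group of a closed surface of genus $3$.

\section{Preliminaries}

\subsection{Coxeter groups}\label{sub_cox}

Let $N$ be the real vector space with basis $H_1,\ldots,H_m$, and put
\[
\delta_k=-2H_k+n\sum_{l\neq k}H_l .
\]
The coefficient matrix of the $\delta_k$ is symmetric, with the simple eigenvalue $d-1$ and all other eigenvalues equal to $-(n+2)$. Hence there is a symmetric bilinear form $q$ of signature $(1,m-1)$ such that $q(D,\delta_k)$ is the coefficient of $H_k$ in $D$. We have $q(\delta_k,\delta_k)=-2$ and $q(\delta_k,\delta_l)=n$ for $k\neq l$. Let $W$ be the group generated by the reflections
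\[
t_k(D)=D+q(D,\delta_k)\delta_k .
\]
The \emph{roots} are the vectors $\alpha=w\delta_k$. Such a root has the reflection $r_\alpha=wt_kw^{-1}$ and the \emph{mirror} $\alpha^\perp$, and it is \emph{positive} if it lies in $\Cone(\delta_1,\ldots,\delta_m)$. The \emph{chambers} are the cones $wC$, where $C=\Cone(H_1,\ldots,H_m)$, and their union is the \emph{Tits cone} $T$. We write $W_J=\langle t_k\mid k\in J\rangle$, and $\len$ for the length in $W$.

The following facts are standard. See \cite[Theorem 2]{Vin71}, \cite[Chapter 5]{Hum90} and \cite[Propositions 3.12 and 3.13]{Kac90} for (1)--(4). Part (5) is Tits' solution of the word problem \cite[Theorem 3.3.1]{BB05}.

\begin{proposition}\label{prop_cox}
\begin{itemize}
\item[(1)] $(W,\{t_k\})$ is a Coxeter system. For $k\neq l$, the order of $t_kt_l$ is $3$ if $n=1$ and infinite if $n\geq2$. Thus $W_J$ is infinite exactly when $|J|\geq3$ for $n=1$, and when $|J|\geq2$ for $n\geq2$.
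\item[(2)] $T$ is convex, and the chambers $wC$, $w\in W$, have pairwise disjoint interiors. If $D\in C$ and $J=\{k\mid q(D,\delta_k)=0\}$ has finite $W_J$, then $W_JC$ is a neighbourhood of $D$.
\item[(3)] Every root is positive up to sign. The only mirror separating $wC$ from $wt_kC$ is $(w\delta_k)^\perp$. A mirror $\alpha^\perp$ separates $C$ from $wC$ if and only if $\len(r_\alpha w)<\len(w)$.
\item[(4)] For $u\in C$ and $w\in W$ we have $wu-u\in\Cone(\delta_1,\ldots,\delta_m)$.
\item[(5)] Every word can be transformed into any reduced word for the same element by deleting subwords $t_kt_k$ and, if $n=1$, by braid moves $t_kt_lt_k\to t_lt_kt_l$.
\end{itemize}
\end{proposition}

The \emph{height} $\hgt(D)=q(D,\sum_k\delta_k)$ is the sum of the coefficients of $D$. It satisfies
\begin{equation}\label{eq_height}
\hgt(\delta_k)=d-1>0,\qquad \hgt(t_kD)=\hgt(D)+(d-1)\,q(D,\delta_k).
\end{equation}
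By (4) we have $\hgt(wu)\geq\hgt(u)$ for $u\in C$. In particular the height is non-negative on $\overline T$.

Since $\sum_k\delta_k$ has positive square, the set
\[
L=\{D\in N\mid q(D,D)\geq0,\ \hgt(D)\geq0\}
\]
is one half of the solid light cone. It is $W$-invariant, its slice $\{\hgt=1\}$ is compact, and two non-zero vectors of $L$ can only be orthogonal if they are proportional. By \eqref{eq_height}, a vector of least height in the orbit of an integral vector of $L$ lies in $C$. Hence $L\subset\overline T$.

\subsection{Calabi-Yau varieties and main construction}

\begin{notation}
Let $\PP_i$ be the space of lines in $V_i$, and let $\PP=\PP_0\times\cdots\times\PP_m$. We write $\hP_i$, $\hP_{i,j}$ and $\hP_{i,j,k}$ for the products with the indicated factors omitted. The hyperplane class of $\PP_k$ and its pullbacks are denoted by $H_k$. For $g\in\Aut(\PP)$, the induced permutation of the factors is $\bar g$.
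\end{notation}

\begin{construction}[{\cite[Construction 7.2]{Wang21}}]
Let $X_i\subset\hP_i$ be the zero scheme of the $n+1$ partial derivatives of $F$ with respect to the coordinates of $V_i$, so that $X_0=X$. For $i\neq j$, let $y$ and $x$ be the columns of coordinates on $V_i$ and $V_j$, and write
\[
F=y^TA_{i,j}\,x .
\]
Here $A_{i,j}$ is a square matrix of multilinear forms on $\hP_{i,j}$. Then $X_i=\{A_{i,j}x=0\}$ and $X_j=\{y^TA_{i,j}=0\}$, and both project onto $Y_{i,j}=\{\det A_{i,j}=0\}\subset\hP_{i,j}$.
\end{construction}

\begin{definition}
For $i\neq j$ we write $i\sim j$ if $P^TA_{i,j}$ is symmetric for some invertible constant matrix $P$.
\end{definition}

Equivalently, $F$ is invariant under a linear involution $\tau_{i,j}$ of $\bigoplus_kV_k$ which exchanges $V_i$ and $V_j$ and is the identity on the other summands, namely $(y,x)\mapsto(Px,P^{-1}y)$. For distinct $i,j,k$, the map $\tau_{j,k}\tau_{i,j}\tau_{j,k}$ is such an involution for $i$ and $k$, so $\sim$ is an equivalence relation. By conjugation again, $G$ preserves $\sim$ and therefore acts on $\Delta$.

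\begin{lemma}\label{lem_basic}
Assume that $\dim X_i=d$.
\begin{itemize}
\item[(1)] We have $H^0(X_i,H_k)=V_k^*$ for $k\neq i$. The map $v\mapsto F(\ldots,v,\ldots)$ is an isomorphism from $V_i$ onto the space of multilinear forms vanishing on $X_i$.
\item[(2)] The $H_k$ with $k\neq i$ form a basis of $\Pic(X_i)=N^1(X_i)$ and generate $\Nef(X_i)$.
\item[(3)] If $\sum a_kH_k$ is effective on $X_i$, then $\sum a_k\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
The terms of the Koszul resolution of $\cO_{X_i}$ are sums of copies of $\cO(-p,\ldots,-p)$ for $0\leq p\leq n+1$. A line bundle whose degree on some factor lies in $[-n,-1]$ has no cohomology. This applies to all terms with $p\geq1$ after twisting by $H_k$, and to all terms with $p\geq2$ after twisting by $\cO(1,\ldots,1)$, which gives (1). Without twisting we find that $X_i$ is connected and that $H^1(\cO_{X_i})=H^2(\cO_{X_i})=0$, as $d\geq3$.

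By Sommese's theorem \cite[Theorem 7.1.1]{Laz04}, the zero locus of any section of an ample bundle of rank $e$ on a projective manifold $Z$ has the same integral cohomology as $Z$ in degrees less than $\dim Z-e$. Hence $\Pic(X_i)=H^2(X_i,\ZZ)=\bigoplus\ZZ H_k$. The entries of $A_{i,j}$ are sections of an ample line bundle and $\dim\hP_{i,j}=d+1\geq4$, so $A_{i,j}$ has corank at least $2$ at some point \cite[Theorem 7.2.1]{Laz04}. Over this point $X_i$ contains a line of $\PP_j$, on which $\sum a_kH_k$ has degree $a_j$. This proves (2).

Finally, the intersection number $H_k\cdot(\sum_lH_l)^{d-1}$ on $X_i$ is positive and independent of $k$, which proves (3).
\end{proof}

\begin{lemma}\label{lem_iso}
Let $F'$ be a second multilinear form, with associated schemes $X'_j$, and assume that $\dim X_i=d$. Every isomorphism $X_i\to X'_j$ is induced by a unique $g\in\Aut(\PP)$ such that $\bar g(i)=j$ and $g^*F'$ is proportional to $F$.
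\end{lemma}

\begin{proof}
An isomorphism matches the primitive generators of the two nef cones. By Lemma \ref{lem_basic} it therefore extends uniquely to an isomorphism $\hP_i\to\hP_j$. This extension identifies the spaces of multilinear forms vanishing on $X_i$ and on $X'_j$, so it yields an isomorphism $V_i\to V_j$. Up to a scalar, this is the only isomorphism $V_i\to V_j$ for which $F'$ pulls back to a multiple of $F$.
\end{proof}

We call a normal variety \emph{factorial} if all its Weil divisors are Cartier.

\begin{lemma}\label{lem_factorial}
If $X$ is minimal, then it is factorial.
\end{lemma}

\begin{proof}
As $X$ is terminal, its singular locus has codimension at least $3$. The local index one cover of a Weil divisor is \'etale over the smooth locus. Complete intersection local rings of dimension at least $3$ are pure \cite[Expos\'e X, Th\'eor\`eme 3.4]{SGA2}, so the cover is \'etale everywhere and the divisor is Cartier.
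\end{proof}

\section{Computing Bir(X)}

We start with the maps between the varieties $X_i$. For general $F$, part (1) below is contained in \cite[Section 7]{Wang21} and \cite[Proposition 3.1]{HSY22}.

\begin{proposition}\label{prop_dichotomy}
Assume that $X_i$ is a factorial variety of dimension $d$. Let $j\neq i$ and put $h=\sum_{k\neq i,j}H_k$. Then $X_j$ is also a factorial variety of dimension $d$, and both projections to $Y_{i,j}$ are birational. Let $\varphi_{i,j}\colon X_i\dashrightarrow X_j$ be the resulting birational map.
\begin{itemize}
\item[(1)] If $i\not\sim j$, then $\varphi_{i,j}$ is an isomorphism in codimension one, and
\[
\varphi_{i,j}^*H_i=nh-H_j,\qquad\varphi_{i,j}^*H_k=H_k\quad(k\neq i,j).
\]
\item[(2)] If $i\sim j$, then $\varphi_{i,j}$ is an isomorphism, and $X_i$ contains a prime divisor of class $nh-2H_j$ which is covered by lines in the fibers of $X_i\to Y_{i,j}$.
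\end{itemize}
\end{proposition}

\begin{proof}
Write $A=A_{i,j}$ and $Y=Y_{i,j}$, and let $\pi\colon X_i\to\hP_{i,j}$ be the projection. The class of $X_i$ is $(H_j+h)^{n+1}$, so
\begin{equation}\label{eq_push}
\pi_*(H_j^s\cdot[X_i])=\binom{n+1}{s+1}h^{s+1}.
\end{equation}
The fibers of $\pi$ are the linear spaces $\PP(\ker A(p))$. Thus the case $s=0$ shows that $\pi$ is birational onto a hypersurface of class $(n+1)h$. It follows that \emph{$\det A$ is irreducible}. Let $Z\subset Y$ be the locus where $A$ has corank at least $2$. Over $Y\setminus Z$, both $X_i$ and $X_j$ map isomorphically.

On $X_i$ we have $A\adj(A)=\adj(A)A=0$. The vector $x$ vanishes nowhere and generically spans $\ker A$. Therefore
\begin{equation}\label{eq_adj}
\adj(A)=x\,\eta^T\quad\text{and}\quad\eta^TA=0\qquad\text{on }X_i,
\end{equation}
where $\eta$ is a column of sections of $nh-H_j$ whose common zero set is $\pi^{-1}(Z)$. Outside this set, $\varphi_{i,j}$ is given by $y=\eta$.

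\emph{Step 1: the small case.} Suppose that $\dim\pi^{-1}(Z)\leq d-2$. The fibers of $X_i$ and $X_j$ over each point of $Y$ have the same dimension, so the preimage of $Z$ in $X_j$ also has dimension at most $d-2$. Every component of $X_j$ has dimension at least $d$. Hence $X_j$ is an irreducible complete intersection which is isomorphic to $X_i$ in codimension one, and so it is normal. The formulas in (1) follow from $y=\eta$. They show that the Cartier classes $H_k$, $k\neq j$, generate $\Cl(X_j)\cong\Cl(X_i)$. Thus $X_j$ is factorial.

\emph{Step 2: the class of an exceptional divisor.} Suppose instead that $\pi^{-1}(Z)$ contains a prime divisor $E$, and put $\delta=nh-2H_j$. From \eqref{eq_push} we get
\begin{equation}\label{eq_delta}
\pi_*\delta=0,\qquad\pi_*(\delta\cdot H_j)=\binom{n+2}{3}h^3 .
\end{equation}
The fibers over $Z$ have positive dimension, so $\dim Z\leq d-2$ and $\pi_*E=0$. Write the class of $E$ as $c\delta+B$, where $c\in\QQ$ and $B$ is a combination of the $H_k$ with $k\neq i,j$. Then $B\cdot h=0$ on $\hP_{i,j}$. In particular $B\cdot h^d=B^2\cdot h^{d-1}=0$, and the Hodge index theorem gives $B=0$. Hence $c\neq0$.

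By \eqref{eq_delta} we now have $E\cdot H_j\cdot h^{d-2}\neq0$, so $\dim\pi(E)=d-2$. For dimension reasons, the corank of $A$ at a general point of $\pi(E)$ is exactly $2$. Thus $E$ is a $\PP^1$-bundle over a smooth dense open subset of $\pi(E)$, and its fibers are lines of $\PP_j$. As $E$ is Cartier and $\omega_{X_i}$ is trivial, adjunction shows that $E$ has degree $-2$ on these lines. So does $\delta$, hence $c=1$ and $E$ has class $nh-2H_j$.

\emph{Step 3: the symmetry.} We continue in the situation of Step 2. Let $\sigma$ be a section defining $E$. The entries of $\eta/\sigma$ are sections of $H_j$, so Lemma \ref{lem_basic} gives $\eta=\sigma Px$ for a constant matrix $P\neq0$. By \eqref{eq_adj}, the multilinear forms $A^TPx$ vanish on $X_i$. By Lemma \ref{lem_basic} again they are linear combinations of the entries of $Ax$. This means that
\[
A^TP=QA
\]
for a constant matrix $Q$. We multiply by $\adj(A)^T$ on the left and by $\adj(A)$ on the right, and cancel $\det A$. This gives $P\adj(A)=\adj(A)^TQ$. Restricting to $X_i$ and using \eqref{eq_adj}, we obtain
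\[
\sigma\,(Px)\,x^T(P^T-Q)=0 .
\]
No linear form in $x$ vanishes on $X_i$, so $Q=P^T$. Hence $P^TA$ is symmetric.

If $Pv=0$, then $P^TAv=A^TPv=0$. So $A$ maps $\ker P$ into $\ker P^T$ at every point of $\hP_{i,j}$. These two subspaces are proper and have the same dimension. If they were non-zero, $A$ would be block triangular in suitable constant bases, and $\det A$ would be reducible. Therefore $P$ is invertible and $i\sim j$.

\emph{Step 4: conclusion.} If $i\not\sim j$, then by Step 3 we are in the case of Step 1, which proves (1). If $i\sim j$, let $P$ be invertible with $P^TA$ symmetric. Then $y=Px$ defines an isomorphism $X_i\to X_j$ over $Y$. This is $\varphi_{i,j}$, and it pulls $H_i$ back to $H_j\neq nh-H_j$. Hence we are not in the case of Step 1, and Step 2 proves (2).
\end{proof}

From now on $X$ is minimal. By Lemma \ref{lem_factorial} and Proposition \ref{prop_dichotomy}, all $X_i$ are factorial of dimension $d$ and all maps $\varphi_{i,j}=\varphi_{j,i}^{-1}$ are defined. An element $g\in G$ induces isomorphisms $X_i\to X_{\bar g(i)}$, again denoted by $g$. Since $\varphi_{i,j}$ is characterized by commuting with the projections to $\hP_{i,j}$, we have
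\begin{equation}\label{eq_equiv}
g\circ\varphi_{i,j}=\varphi_{\bar g(i),\bar g(j)}\circ g .
\end{equation}

\begin{lemma}\label{lem_triangle}
If $n=1$ and $i,j,k$ are distinct, then $(\varphi_{k,i}\circ\varphi_{j,k}\circ\varphi_{i,j})^2$ is the identity.
\end{lemma}

\begin{proof}
The composition is a birational automorphism of $X_i$ over $\hP_{i,j,k}=(\PP^1)^d$. The projection $X_i\to\hP_{i,j,k}$ is generically finite of degree $(H_j+H_k)^2=2$.
\end{proof}

Next we relate compositions of the maps $\varphi_{i,j}$ to words in $W$. We identify $N$ with $N^1(X)_\RR$. By Proposition \ref{prop_cox}(1) the homomorphism $\theta$ is well defined, and by definition
\[
M=\{D\in T\mid q(D,\alpha)\geq0\text{ for all positive divisorial roots }\alpha\}.
\]
This cone is convex. A word $t_{k_1}\cdots t_{k_s}$ determines the sequence
\[
\gamma=(i_0,i_1,\ldots,i_s),\qquad i_\nu=\theta(t_{k_1}\cdots t_{k_\nu})(0).
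\]
Since $\theta(wt_k)(0)=\theta(w)(k)$, this is a bijection between words and walks starting at $0$ in the complete graph on $\{0,\ldots,m\}$. Let $w(\gamma)\in W$ be the value of the word of $\gamma$. Under this bijection, subwords $t_at_a$ correspond to subwalks $(i,j,i)$, and braid moves correspond to replacing a subwalk $(i,j,k,i)$ by $(i,k,j,i)$.

We call two walks in $\Delta$ \emph{equivalent} if they are related within $\Delta$ by the moves $(i,j,i)\leftrightarrow(i)$ and, if $n=1$, also $(i,j,k,i)\leftrightarrow(i,k,j,i)$. Then $K$ is the group of classes of closed walks at $0$. For a walk $\gamma=(i_0,\ldots,i_s)$ in $\Delta$, the map
\[
\varphi_\gamma=\varphi_{i_{s-1},i_s}\circ\cdots\circ\varphi_{i_0,i_1}
\]
is an isomorphism in codimension one. By Lemma \ref{lem_triangle} it depends only on the class of $\gamma$.

\begin{lemma}\label{lem_walks}
\begin{itemize}
\item[(1)] The cone $M$ is a union of chambers.
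\item[(2)] The map $\gamma\mapsto w(\gamma)C$ is a bijection from the classes of walks in $\Delta$ starting at $0$ to the chambers in $M$.
\item[(3)] If such a walk ends at $i$ and $w=w(\gamma)$, then $\varphi_\gamma^*H_{\theta(w)(k)}=wH_k$ for $1\leq k\leq m$. In particular $\varphi_\gamma^*\Nef(X_i)=wC$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $D\in M$, and choose $w$ of minimal length with $D\in wC$. Suppose that the mirror of a divisorial root $\alpha$ separates $C$ from $wC$. Then $D\in\alpha^\perp$, so $D\in r_\alpha wC$. This contradicts Proposition \ref{prop_cox}(3). Hence $wC\subset M$.

(2) Let $wC\subset M$. By Proposition \ref{prop_cox}(3), we have $wt_kC\subset M$ if and only if $w\delta_k$ is not divisorial. As $\theta(wt_kw^{-1})$ is the transposition of $\theta(w)(0)$ and $\theta(w)(k)$, this holds if and only if these two vertices are joined in $\Delta$. So walks in $\Delta$ give chambers in $M$.

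Conversely, if $wC\subset M$ and $w\neq1$, choose $k$ with $\len(wt_k)<\len(w)$. The mirror of $w\delta_k$ separates $C$ from $wC$, so $w\delta_k$ is not divisorial. Induction on the length gives surjectivity.

Equivalent walks have the same value in $W$. Deletions and braid moves transform walks in $\Delta$ into equivalent walks in $\Delta$, so Proposition \ref{prop_cox}(5) gives injectivity.

(3) We have $t_kH_k=-H_k+n\sum_{l\neq k}H_l$ and $t_kH_l=H_l$ for $l\neq k$. The claim thus follows from Proposition \ref{prop_dichotomy}(1) by induction on the length of $\gamma$.
\end{proof}

We now turn to the automorphism group. For the subgroup of $G$ that does not permute the factors, generic triviality belongs to the known theory of stabilizers in general position (see \cite{Pop87}, \cite{SWGK18}, \cite{BLRV19}). The usual dimension count also handles permutations, and we give it in full.

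\begin{proposition}\label{prop_aut}
The group $G$ is finite and $\Aut(X)=\{g\in G\mid\bar g(0)=0\}$. For general $X$ the group $G$ is trivial.
\end{proposition}

\begin{proof}
The description of $\Aut(X)$ is Lemma \ref{lem_iso}. It shows that $\Aut(X)$ is a linear algebraic group. A terminal variety with trivial canonical class is not uniruled, so $\Aut(X)$ is finite, and hence so is $G$.

Let $g\in\Aut(\PP)$ have prime order $p$. Let $c(g)$ be the smallest codimension of an eigenspace of a lift of $g$ to $\bigotimes_iV_i^*$. We claim that $c(g)$ exceeds the dimension of the conjugacy class of $g$. We will use the inequalities
\begin{equation}\label{eq_ineq}
(n+1)^m>2n(m+1),\qquad(n+1)^m>2m(n+2).
\end{equation}
They hold for the minimal pairs $(n,m)=(1,5),(2,3),(4,2)$ with $d\geq3$. In each of them the ratio of the two sides increases with $n$ and with $m$, so they hold for all our pairs.

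Suppose first that $g=(g_0,\ldots,g_m)$ does not permute the factors. Let $s_i$ be the codimension of a largest eigenspace of $g_i$, and let $s=\max s_i\geq1$. We use bases of eigenvectors and vary the basis vector only in one factor with $s_i=s$. Of the resulting $n+1$ monomials, at least $s$ lie outside any given eigenspace. Hence $c(g)\geq s(n+1)^m$. The conjugacy class of $g_i$ has dimension at most
\[
(n+1)^2-(n+1-s_i)^2-s_i\leq2ns .
\]
The claim follows from the first inequality in \eqref{eq_ineq}.

Suppose next that $\bar g$ contains a $p$-cycle. Since $g^p=1$, we may assume after conjugation that $g$ acts on these $p$ factors by the cyclic shift. Its centralizer then contains a diagonal copy of $\PGL_{n+1}(\CC)$, so its conjugacy class has dimension at most $mn(n+2)$. The dimension of an eigenspace of the shift on $(\CC^{n+1})^{\otimes p}$ is at most the number of orbits of monomials, which is
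\[
\frac{(n+1)^p+(p-1)(n+1)}{p}\leq(n+1)^p\,\frac{n+2}{2(n+1)} .
\]
The action on the tensor product of the other factors is diagonalizable, so $c(g)\geq n(n+1)^m/2$. The claim follows from the second inequality in \eqref{eq_ineq}.

By the claim, the forms preserved by some conjugate of $g$ lie in a proper closed subset. There are only countably many conjugacy classes of prime order. Hence the forms with $X$ smooth and $G\neq1$ lie in a countable union of proper closed subsets. They form a constructible set, which is therefore not dense.
\end{proof}

\begin{proposition}\label{prop_types}
Identify all $V_i$ with one space $V$, and divide $\{0,\ldots,m\}$ into blocks of sizes $\lambda_1,\lambda_2,\ldots$. For a general $F\in\bigotimes_a\Sym^{\lambda_a}V^*$, the variety $X$ is smooth and the classes of $\sim$ are the given blocks.
\end{proposition}

\begin{proof}
This space of forms contains $l(x^0)\cdots l(x^m)$ for all $l\in V^*$, so it has no base points on $\PP$. By Bertini's theorem, $\{F=0\}$ is smooth. A linear relation between the differentials of the $f_r$ at a point of $X$ would give a singular point of $\{F=0\}$. Hence $X$ is smooth of dimension $d$.

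Suppose that two blocks, of sizes $a$ and $b$, lie in one class. Let $U$ be the tensor product of the symmetric powers belonging to the other blocks. After one linear substitution, applied to all variables of the second block, $F$ lies in $\Sym^{a+b}V^*\otimes U$. So these forms depend on at most $\dim(\Sym^{a+b}V^*\otimes U)+n(n+2)$ parameters.

By Pieri's rule, the quotient of $\Sym^aV^*\otimes\Sym^bV^*\otimes U$ by $\Sym^{a+b}V^*\otimes U$ contains $S^{(a+b-1,1)}V^*\otimes U$, and hence the Schur module $S^{(m,1)}V^*$. Its dimension is
\[
\frac{nm}{m+1}\binom{n+m}{m}>n(n+2),
\]
where the inequality is checked in the same way as \eqref{eq_ineq}. Thus no two blocks are merged for general $F$.
\end{proof}

We determine the movable cone before $\Bir(X)$. Let $wC\subset M$ and let $w\delta_k$ be divisorial. Put $i=\theta(w)(0)$ and $j=\theta(w)(k)$. Proposition \ref{prop_dichotomy}(2) gives a prime divisor on $X_i$, whose strict transform $E$ on $X$ has class $w\delta_k$ by Lemma \ref{lem_walks}(3). Let $\cE$ be the set of prime divisors obtained in this way. Their classes are exactly the roots in the last sentence of Theorem \ref{thm_cone}.

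For a divisor $D$ on $X$, the number $q(D,E)=q(w^{-1}D,\delta_k)$ is the coefficient of $H_j$ in the strict transform of $D$ on $X_i$. This is its degree on the lines covering $E$. Consequently,
\begin{equation}\label{eq_qE}
q(D,E)\geq0\quad\text{for every }E\in\cE\text{ and every prime divisor }D\neq E .
\end{equation}

\begin{proposition}\label{prop_mov}
An effective $\RR$-divisor $D$ with $q(D,E)\geq0$ for all $E\in\cE$ has its class in $M$. Moreover,
\[
\MovE(X)=M,\qquad\MovC(X)=\overline M,\qquad\Eff(X)=M+\sum_{E\in\cE}\RR_{\geq0}E .
\]
\end{proposition}

\begin{proof}
Suppose first that $D$ is integral. For $wC\subset M$, the number $\hgt(w^{-1}D)$ is a non-negative integer by Lemmas \ref{lem_walks}(3) and \ref{lem_basic}(3). Choose $wC\subset M$ for which it is minimal. If $q(D,w\delta_k)<0$ for some $k$, then $w\delta_k$ is not divisorial by assumption. Hence $wt_kC\subset M$, and \eqref{eq_height} contradicts the minimality. Thus $D\in wC$.

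In general, consider the effective $\RR$-divisors supported on the components of $D$ that satisfy the same inequalities. By \eqref{eq_qE}, only the finitely many $E$ among these components impose a condition. So these divisors form a rational polyhedral cone, and $D$ is a non-negative combination of integral ones. As $M$ is convex, $D\in M$.

By \eqref{eq_qE} all classes in $\MovC(X)$ satisfy the inequalities, so $\MovE(X)\subset M$. Conversely, $M$ is generated by the classes $wH_k$ with $wC\subset M$. These are movable and effective, because they are base point free on a small modification of $X$. This proves the first two equalities. The third holds because, by \eqref{eq_qE}, every prime divisor outside $\cE$ has its class in $M$.
\end{proof}

\begin{proposition}\label{prop_bir}
\begin{itemize}
\item[(1)] Let $f\colon X'\dashrightarrow X$ be a birational map from a minimal model $X'$. There is a walk $\gamma$ in $\Delta$ starting at $0$, unique up to equivalence, such that $\varphi_\gamma\circ f$ is an isomorphism.
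\item[(2)] The map $(\gamma,g)\mapsto\varphi_\gamma^{-1}\circ g$ identifies $\Bir(X)$ with the set of pairs consisting of an element $g\in G$ and a class $\gamma$ of walks in $\Delta$ from $0$ to $\bar g(0)$. The group law is
\[
(\gamma,g)(\gamma',g')=(\gamma\cdot\bar g(\gamma'),\,gg'),
\]
where the dot denotes concatenation.
\end{itemize}
\end{proposition}

\begin{proof}
A birational map between minimal models is an isomorphism in codimension one \cite[Section 3.8]{KM98}. So $f_*$ maps the ample cone of $X'$ onto an open subset of $M$. By Lemma \ref{lem_walks}, some rational class of this subset lies in the interior of a chamber $w(\gamma)C$. Then $\varphi_\gamma\circ f$ is an isomorphism in codimension one which takes an ample class to an ample class. Hence it is an isomorphism. Any such $\gamma$ satisfies $w(\gamma)C=f_*\Nef(X')$, so its class is unique. This proves (1).

For $X'=X$, Lemma \ref{lem_iso} shows that $\varphi_\gamma\circ f$ is induced by a unique $g\in G$ for which $\bar g(0)$ is the end of $\gamma$. This gives the bijection in (2). Finally, \eqref{eq_equiv} yields
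\[
\varphi_\gamma^{-1}\circ g\circ\varphi_{\gamma'}^{-1}\circ g'=\varphi_\gamma^{-1}\circ\varphi_{\bar g(\gamma')}^{-1}\circ gg'=\varphi_{\gamma\cdot\bar g(\gamma')}^{-1}\circ gg'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_bir}]
Parts (1) and (3) follow from Propositions \ref{prop_aut} and \ref{prop_types}. By Proposition \ref{prop_bir}, the map $(\gamma,g)\mapsto g$ is a homomorphism $\Bir(X)\to G$ with kernel $K$. If $\lambda=(m+1)$, then $\Delta$ has no edges, so $\Bir(X)=\Aut(X)$. Otherwise $\Delta$ is connected and the homomorphism is surjective. The graph has $m+1$ vertices and $\sum_{a<b}\lambda_a\lambda_b$ edges, which gives the rank in (2).

For general $X$ we have $G=1$ by Proposition \ref{prop_aut}. In particular there are no involutions $\tau_{i,j}$, so $\Delta$ is the complete graph and $\Bir(X)=K$. The group $\pi_1(\Delta,0)$ is free on the loops $\psi_{i,j}=(0,i,j,0)$ with $1\leq i<j\leq m$. The triangles through $0$ are these loops, and the triangle with vertices $0<i<j<k$ is represented by $\psi_{i,j}\psi_{j,k}\psi_{i,k}^{-1}$. This proves (4).
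\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cone}]
Each $X_i$ is isomorphic to $X$ in codimension one and has trivial canonical class. So it has the same discrepancies as $X$, and it is a minimal model. In view of Lemma \ref{lem_walks} and Propositions \ref{prop_mov} and \ref{prop_bir}, only the fundamental domain remains.

We use the following result of Looijenga \cite[Proposition 4.1 and Application 4.14]{Loo14}. Let a group $\Gamma$ of lattice automorphisms preserve an open strictly convex cone $\Omega$, and let $\Omega^+$ be the convex hull of the rational points of $\overline\Omega$. If $\Gamma\Pi\supset\Omega$ for a rational polyhedral cone $\Pi\subset\Omega^+$, then $\Gamma\Pi=\Omega^+$ and $\Gamma$ has a rational polyhedral fundamental domain on $\Omega^+$.

An element $\gamma\in K$ maps the chamber $w(\gamma')C$ to $w(\gamma\cdot\gamma')C$. So the $K$-orbits of chambers in $M$ correspond to the vertices in the connected component of $0$ in $\Delta$. Let $\Pi$ be the convex hull of one chamber from each orbit. Then $\Bir(X)\cdot\Pi=M$, and Looijenga's result applies to the interior $\Omega$ of $M$.
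\end{proof}

Proposition \ref{prop_bir}(1) and Lemma \ref{lem_iso} immediately give the following.

\begin{corollary}\label{cor_torelli}
Two minimal members of the family are birational if and only if their forms agree up to a scalar and an automorphism of $\PP$. The isomorphism classes of minimal models of $X$ correspond to the orbits of $G$ on $\{0,\ldots,m\}$.
\end{corollary}

\begin{corollary}\label{cor_mds}
The following are equivalent: $X$ is a Mori dream space; $\Bir(X)$ is finite; $\lambda$ is $(m+1)$ or $(m,1)$.
\end{corollary}

\begin{proof}
The nef cones of the $X_i$ are generated by base point free classes. So by \cite[Definition 1.10]{HK00}, $X$ is a Mori dream space if and only if $M$ consists of finitely many chambers. This is equivalent to the finiteness of $K$, and hence to that of $\Bir(X)$. For $\lambda=(m+1)$ and $\lambda=(m,1)$ the graph $\Delta$ has no cycle, so $K=1$. In all other cases it has a cycle, and $K$ is infinite if $n\geq2$.

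If $n=1$, then $m\geq5$, and in these cases we can choose four vertices with at most two in each class. They lie on a $4$-cycle of $\Delta$. Walking repeatedly around it produces a word $t_at_bt_c\,t_at_bt_c\cdots$ with distinct $a,b,c$. The element $t_at_bt_c$ is a glide reflection in the affine Weyl group $W_{\{a,b,c\}}$ of type $\widetilde A_2$. It has infinite order, so $M$ contains infinitely many chambers.
\end{proof}

It remains to describe the boundary. As in \cite{Y21} and \cite{HSY22}, which rely on \cite{CL17}, the essential input is that $q$ is Lorentzian.

\begin{proof}[Proof of Theorem \ref{thm_boundary}]
For distinct indices $a,b,c$, put $u=\delta_a+\delta_b+\delta_c$ if $n=1$, and $u=\delta_a+\delta_b$ if $n\geq2$. Then $u\in C\cap L$. Moreover $u\in C_{\{a,b,c\}}$ if $n=1$, and $u\in C_{\{a,b\}}$ if $n=2$. If $n\geq3$, the plane spanned by $\delta_a$ and $\delta_b$ is hyperbolic and $v^\pm=v^\pm_{a,b}$ are its isotropic vectors in $L$. We scale them so that $u=v^++v^-$. They are limits of positive multiples of the vectors $(t_at_b)^su$ with $s\in\ZZ$.

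\emph{The listed cones lie in the boundary.} This is clear for (i). By Proposition \ref{prop_cox}(4) we have $Wu\subset\Cone(\delta_1,\ldots,\delta_m)$. So for all $w\in W$ the linear forms $q(\cdot,wu)$ are non-negative on $T$, and for $n\geq3$ so are the forms $q(\cdot,wv^\pm)$. The former vanish on the cones in (ii) and the latter on the cones in (iii). The cones in (ii) lie in $M$. Those in (iii) lie in $\overline M$, because the triangle condition gives $w(t_at_b)^sC\subset M$ for all $s\in\ZZ$, and $t_at_b$ fixes $C_{\{a,b\}}$ pointwise.

\emph{They are dense in the boundary.} Let $x$ be a boundary point of $\overline M$. Starting with $w_0=1$, we construct chambers $w_sC\subset M$, and we put $x_s=w_s^{-1}x$. If $x_s\notin C$, choose $k_s$ such that $-c_s=q(x_s,\delta_{k_s})<0$ is the smallest coefficient of $x_s$, and put $w_{s+1}=w_st_{k_s}$. The mirror of $w_s\delta_{k_s}$ strictly separates $x\in\overline M$ from the interior of $w_sC$. So this root is not divisorial, and $w_{s+1}C\subset M$.

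Suppose that the process stops with $x_s\in C$, and let $J=\{k\mid q(x_s,\delta_k)=0\}$. All chambers $w_sw'C$ with $w'\in W_J$ contain $x$. If one of them is not in $M$, we follow a word for $w'$ in $W_J$ up to the first divisorial mirror, and we find $x$ in a cone of type (i). If all of them are in $M$, then $W_J$ is infinite by Proposition \ref{prop_cox}(2), and $x$ lies in a cone of type (ii) or (iii).

Suppose now that the process does not stop. We have $x_{s+1}=x_s-c_s\delta_{k_s}$ and $\hgt(x_s)\geq0$, so $\sum c_s<\infty$. Hence $x_s$ converges to a vector $y$. Since $c_s\to0$, we have $y\in C_J$, where $J$ is the set of indices that occur infinitely often among the $k_s$. After discarding finitely many $s$, all $k_s$ lie in $J$. The $x_s$ are then distinct points of one $W_J$-orbit, so $W_J$ is infinite. The vectors
\[
y'=w_sy\qquad\text{and}\qquad z=x-y'=w_s(x_s-y)
\]
do not depend on $s$. As $x_s-y\to0$, we have $q(z,z)=0$. As $\hgt(x_s-y)>0$, it follows that $z\in L\setminus\{0\}$.

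We claim that there are vectors $u_s$, taken from a finite subset of $L$, such that $\hgt(w_su_s)$ is bounded away from $0$ and $w_s(y+\RR_{\geq0}u_s)$ lies in a listed cone. Choose the indices $a,b$ (and $c$, if $n=1$) in $J$.
\begin{itemize}
\item If $n\leq2$, take $u_s=u$.
\item If $n\geq3$ and $\theta(w_s)\{0,a,b\}$ is a triangle of $\Delta$, take $u_s\in\{v^+,v^-\}$ with $\hgt(w_su_s)\geq\hgt(u)/2$.
\item Otherwise, walking around these three vertices we meet a missing edge. So there are $w'\in\{1,t_a,t_at_b\}$ and $\{k,l\}=\{a,b\}$ such that $w_sw'C\subset M$ and $w_sw'\delta_k$ is divisorial. The vector $u'=\delta_l+\frac n2\delta_k$ lies in $C_{\{k\}}\cap L$. Take $u_s=w'u'$.
\end{itemize}
In each case the bound on the height comes from Proposition \ref{prop_cox}(4). This proves the claim.

Now $q(z,w_su_s)=q(x_s-y,u_s)\to0$. So every limit point of $w_su_s/\hgt(w_su_s)$ is a vector of $L$ of height $1$ orthogonal to $z$, and therefore equals $z/\hgt(z)$. With $\varepsilon_s=\hgt(z)/\hgt(w_su_s)$ we conclude that
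\[
x=y'+z=\lim_{s\to\infty}w_s(y+\varepsilon_su_s).\qedhere
\]
\end{proof}

\section{Examples}\label{sec_ex}

\subsection{General case}

\begin{example}[$n=1$]
Let $X\subset(\PP^1)^m$ be general, with $m\geq5$. The generator $\psi_{i,j}$ is the covering involution of $X\to\hP_{0,i,j}$. Walks on the vertices $0,1,2,3$ correspond to words in $t_1,t_2,t_3$, and the moves of Proposition \ref{prop_cox}(5) introduce no new letters. Hence $\psi_{1,2}$, $\psi_{2,3}$ and $\psi_{1,3}$ generate a subgroup isomorphic to
\[
\langle a,b,c\mid a^2=b^2=c^2=(abc)^2=1\rangle\cong\ZZ^2\rtimes\ZZ/2\ZZ .
\]
In contrast to the case $n\geq2$, the group $\Bir(X)$ is therefore not virtually free.
\end{example}

\subsection{Non-general case}

\begin{example}[$n=1$, $m=5$ and $\lambda=(2,2,2)$]
By Proposition \ref{prop_types} there are smooth threefolds of this type. The graph $\Delta$ consists of the edges of an octahedron, and its triangles are the eight faces. So $K$ is the orbifold fundamental group of a sphere with eight cone points of order $2$. Passing to the double cover branched at these points, we see that $\Bir(X)$ contains the fundamental group of a closed surface of genus $3$ as a subgroup of index $2|G|$.
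\end{example}

For the last example we need the pseudoeffective cone. Recall that the numerical dimensions $\kappa_\sigma(X,E)$ and $\kappa_\sigma^\RR(X,E)$ are the suprema of the integers, respectively the real numbers, $k$ such that $\limsup_{s}h^0(X,sE+A)/s^k>0$ for some ample divisor $A$.

\begin{proposition}\label{prop_psef}
Let $X$ be minimal. Every $E\in\cE$ satisfies $\kappa_\sigma^\RR(X,E)=\kappa_\sigma(X,E)=0$. If $n\geq2$, then
\[
\EffC(X)=\overline T\cup\bigcup_{E\in\cE}\big(\overline T+\RR_{\geq0}E\big).
\]
\end{proposition}

\begin{proof}
If $2s>q(A,E)$, then $q(sE+A,E)<0$, so $E$ is contained in every member of $|sE+A|$ by \eqref{eq_qE}. Hence $h^0(X,sE+A)$ is eventually constant, and it is non-zero for very ample $A$. This proves the first statement.

Next we show that every integral class $D\in T$ is effective. We use induction on the minimum of $\hgt(w^{-1}D)\geq0$ over the chambers $wC\subset M$. Let $w$ attain this minimum. If $D\notin wC$, then $q(D,w\delta_k)<0$ for some $k$, and by minimality $w\delta_k$ is the class of some $E\in\cE$. The reflected class $D+q(D,E)E\in T$ has a smaller minimum. It is thus effective, and so is $D$. This proves the inclusion $\supset$.

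Let $n\geq2$, and let $D$ be an effective $\RR$-divisor whose class is not in $M$. By Proposition \ref{prop_mov} there is $E\in\cE$, of class $w\delta_k$ with $wC\subset M$, such that $q(D,E)<0$. By \eqref{eq_qE} the divisor $D'=D+\frac12q(D,E)E$ is effective, and $q(D',E)=0$. Put $i=\theta(w)(0)$ and $j=\theta(w)(k)$. The strict transform of $D'$ on $X_i$ has class $\sum a_lH_l$ with $a_j=0$. For $l\neq i,j$, its intersection with the product of nef classes $(H_j+H_l)^{n-2}\prod_{r\neq i,j,l}H_r^n$ equals $\binom{2n-1}{n}(a_j+a_l)$. Hence $a_l\geq0$, so $D'\in wC$ and $D\in T+\RR_{\geq0}E$.

It remains to see that the right-hand side is closed. Consider a convergent sequence $P_s+c_sE_s$ with $P_s\in\overline T$, $c_s\geq0$ and $E_s\in\cE$. The numbers $c_s\hgt(E_s)$ are bounded. After passing to a subsequence, the $E_s$ are either all equal or pairwise distinct. In the first case the limit lies in $\overline T+\RR_{\geq0}E_1$. In the second case we use that $q(E_s,E_s)=-2$ and that $q$ is negative definite on $\{\hgt=0\}$. It follows that $\hgt(E_s)\to\infty$, and that a subsequence of $c_sE_s$ converges to a vector of $L\subset\overline T$. So the limit lies in $\overline T$.
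\end{proof}

\begin{example}[$n=2$, $m=3$ and $\lambda=(2,1,1)$]
Let $F$ be general among the forms that are symmetric in the variables $1$ and $2$. This is the threefold of \cite[Subsection 4.2]{HSY22}. By Proposition \ref{prop_types}, $\Delta$ is the complete graph on four vertices without the edge $\{1,2\}$, so $K$ is free of rank $2$. The set $\cE$ consists of the $K$-orbits of two divisors, with classes
\[
t_1\delta_2=-2H_1+2H_2+6H_3\qquad\text{and}\qquad t_2\delta_1=2H_1-2H_2+6H_3 .
\]
These are the divisors $D_1$ and $D_2$ which were found by computer in \cite{HSY22}.

The classes $H_k$ are isotropic in this case, so $C\subset L$. Hence $\overline T=L$, the cone bounded by the quadric $a_1a_2+a_1a_3+a_2a_3=0$. By Proposition \ref{prop_psef}, $\EffC(X)$ is the union of the $\Bir(X)$-translates of the cones $L+\RR_{\geq0}D_1$ and $L+\RR_{\geq0}D_2$. This is the description expected in \cite{HSY22}. The same proposition gives
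\[
\kappa_\sigma^\RR(X,D_1)=\kappa_\sigma(X,D_1)=0,
\]
which answers the question posed there.
\end{example}

\end{document}
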